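\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\begin{document}
\title{One variation suffices for the equivalence of the Schwinger and Dirac schemes of quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known equivalence of the Schwinger and Dirac brackets rests on a rank condition, which needs at least $2N$ variations in a phase space of dimension $2N$. We show that, once the Jacobi identity is imposed, one variation is enough on every second-class constraint surface. Among analytic brackets an explicit cubic generator works. For polynomial constraints and rational brackets, almost every polynomial generator of degree at least three works, and this bound is sharp. For polynomial data the equivalence extends to the operator algebras, to all orders in $\hbar$. As an application, the equations of motion of $\varphi^4$ theory on any finite connected lattice admit only one rational bracket, up to scale.
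\end{abstract}

\section{Introduction}

\subsection{Purpose}

Two operator methods are available for a system with constraints. In Dirac's method \cite{dirac} one computes the Dirac bracket and turns it into a commutator. In Schwinger's method \cite{schw} the commutators are unknowns, to be found by requiring that the boundary term of the varied action generate the variation. Das and Scherer \cite{das} related the two methods by modifying the variations. Ogawa, Fujii, Miyazaki, Chepilko and Okazaki \cite{ogawa} used instead q-number variations which preserve the constraints. They proved that the two brackets agree \emph{provided that the variations determine all fundamental Schwinger brackets}. Their criterion for this is a rank condition on at least $2N$ variations, and they left open how far supplementary conditions can replace it.

The extreme case of one variation contains Wigner's question \cite{wigner}, whether the equations of motion determine the commutation relations. The answer is often negative. Integrable systems preserve large families of brackets \cite{bog}, and Tsiganov \cite{tsig} has constructed additional invariant brackets for homogeneous potentials, whether integrable or not. In the positive direction, Henneaux \cite{henn} obtained generic uniqueness among brackets derived from a Lagrangian, for which the coordinates commute by assumption. Kozlov \cite{koz} excluded additional integral invariants for certain systems with two degrees of freedom. Zhao et al.\ \cite{zhao} gave resonance conditions necessary for the existence of tensor invariants, but these do not give uniqueness. To our knowledge, uniqueness for any number of degrees of freedom, with no fundamental bracket prescribed, has not been obtained.

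In the present paper we prove such uniqueness on arbitrary second-class constraint surfaces. The number of variations drops from $2N$ to one, and determinacy becomes a conclusion instead of a hypothesis. We also extend the equivalence from brackets to operators.

The rest of this section fixes the definitions. Section 2 contains the theorems, section 3 treats first-class constraints, and section 4 gives examples. Section 5 compares the results with earlier work and states their limits.

\subsection{Schwinger's bracket}

Let $z^k$, $k=1,\dots,2N$, denote the canonical coordinates and momenta. Let $\Sigma$ be a connected component of the surface $\phi_a(z)=0$, on which
\[
\Delta=\det\{\phi_a,\phi_b\}_P\neq0 .
\]
The set of constraints may be empty. Let $\theta$ be the restriction of $p\,dq$ to $\Sigma$. Then $\omega=-d\theta$ is symplectic, and its Poisson bracket is the Dirac bracket $D$. We put $\dim\Sigma=2r$ and assume $r\ge2$. (For $r=1$ there is only one independent bracket, and any generator with $dG\ne0$ on a dense set fixes it.)

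As in \cite{ogawa}, a variation must be free of velocities and satisfy $\delta\phi_a=0$ and $\delta(p\dot q)=dK/dt$ for some function $K$. It need not be a symmetry of the Hamiltonian. Thus $\delta$ is a vector field $X$ on $\Sigma$ with $L_X\theta=dK$. Its generator $G=\theta(X)-K$ obeys $i_X\omega=dG$, so that
\[
\delta f=X_Gf\equiv\{f,G\}_D .
\]
Conversely, every function $G$ on $\Sigma$ arises in this way, with $K=\theta(X_G)-G$.

A \emph{Schwinger bracket} for $G$ is an antisymmetric matrix of functions $\{z^j,z^k\}_S$ on $\Sigma$, extended by the chain rule, which satisfies the Jacobi identity and
\begin{equation}\label{S}
\{z^k,G\}_S=\delta z^k,\qquad \{z^k,\phi_a\}_S=0 .
\end{equation}
The second equation says that $S$ is a bivector field on $\Sigma$. This equation and the Jacobi identity both appear in \cite{ogawa} as auxiliary conditions. They are unavoidable if the bracket is to become a commutator and the constraints operator identities. Without the Jacobi identity, $2r-2$ variations never suffice: on some open set two independent vector fields annihilate all the generators, and their wedge product, times a cutoff function, can be added to $S$.

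We consider three classes of brackets:
\begin{itemize}
\item smooth ones;
\item real-analytic ones, when $\phi_a$ and $G$ are analytic;
\item rational ones, when $\phi_a$ and $G$ are polynomials. Poles on $\Sigma$ are allowed.
\end{itemize}
For a bivector $B$ and a function $a$, let $B\,da$ be the vector field $f\mapsto B(f,a)$. We put $(Y\wedge Z)(f,g)=Yf\,Zg-Yg\,Zf$. Then
\begin{equation}\label{Lie}
L_{aY}B=aL_YB+Y\wedge B\,da .
\end{equation}
A bivector is \emph{traceless} if its contraction with $\omega$ vanishes. We call $G$ \emph{rigid} in a class if every traceless $B$ of that class with $L_{X_G}B=0$ is zero. Complex $B$ may be allowed, by taking real and imaginary parts.

\medskip\noindent
\textbf{Lemma 1.} \emph{Let $G$ be rigid in a class. Within that class:}

(a) \emph{if $L_{X_G}B=0$ and $B\,dG=0$, then $B=0$;}

(b) \emph{the only Schwinger bracket for $G$ is $D$;}

(c) \emph{every bracket which obeys the Jacobi identity and is preserved by $X_G$ is a constant multiple of $D$.}

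\medskip\noindent
\emph{Proof.} First, $X_G\ne0$ on a dense set. Indeed, if it vanished on an open set, the traceless part of $\eta X_{z^j}\wedge X_{z^k}$ would contradict rigidity for suitable $j,k$. Here $\eta$ is a cutoff function in the smooth class. In the other classes $X_G$ would vanish identically, and we take $\eta=1$.

Since $X_G$ preserves $\omega$, the traceless part of an invariant $B$ is invariant. Hence $B=fD$ for a function $f$. In (a) we get $fX_G=0$, so $f=0$. In (b), the Jacobi identity and (\ref{S}) give $L_{X_G}S=0$, and (a) applies to $S-D$. In (c), the Jacobi identity for $fD$ reads $fD\wedge X_f=0$. For $r\ge2$ this gives $f\,df=0$, so $f$ is constant. $\square$

\section{Theorems for equivalence of brackets}

By Lemma 1, it is enough to find rigid generators. We start with smooth constraints.

\medskip\noindent
\textbf{Theorem 1.} \emph{Every $\Sigma$ carries a generator which is rigid in the smooth class. The single variation which it defines forces $\{A,B\}_S=\{A,B\}_D$ for all functions $A,B$.}

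\medskip\noindent
\emph{Proof.} We construct a model on $\R^{2r}$ by the conjugation method of Anosov and Katok \cite{ak}, and then fill $\Sigma$ with copies of it. (For another use of that method in Darboux charts, see \cite{gs}.) Norms are Euclidean.

\emph{Step 1: linear algebra.} Fix a vector $\xi\neq0$. For a linear form $\ell$ with $\ell(\xi)=0$, the time-one map of the Hamiltonian $t\ell^2/2$ is $T=1+tX_\ell\otimes d\ell$. It acts on a bivector $b$ by
\begin{equation}\label{shear}
Tb=b-tX_\ell\wedge b\,d\ell .
\end{equation}
Suppose that $Tb$ stays bounded over all these $T$. Then $b\,d\ell$ is parallel to $X_\ell$ for every $\ell$ in a hyperplane, and by linearity the factor is a constant $\mu$. So $b-\mu D$ has rank at most one, and being antisymmetric it vanishes. A nonzero traceless $b$ therefore has unbounded images. By compactness of the unit sphere, for every $M$ there are finitely many such maps $T_l$ with
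\begin{equation}\label{expand}
\max_l|T_lb|>M|b|\qquad\text{for all traceless } b\ne0 .
\end{equation}

\emph{Step 2: a space of generators.} Fix a smooth function $f$ with $f'<0$ on $(-\infty,1)$ and $f=0$ on $[1,\infty)$. Put $h_\nu=\sum\nu_j(q_j^2+p_j^2)/2$. Let $\mathcal A$ be the closure in $C^\infty(\R^{2r})$ of the functions $f\circ h_\nu\circ\psi$, where $1<\nu_j<2$ and $\psi$ is a canonical map equal to the identity outside the ball of radius 2. Then $\mathcal A$ is a complete metric space. Each $g\in\mathcal A$ is nonnegative, vanishes outside that ball, and has maximum $f(0)>0$.

Let $\Phi_g^t$ be the flow of $g$. For a point $x$ and an integer $n\geq1$, let $O(x,n)$ consist of those $g\in\mathcal A$ for which either $g(x)<1/n$, or
\begin{equation}\label{grow}
\sup_t|(\Phi_g^t)_*b|>n\qquad\text{for every traceless unit bivector $b$ at $x$.}
\end{equation}
This set is open, again by compactness of the unit sphere.

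\emph{Step 3: $O(x,n)$ is dense.} We may assume $|x|<2$. It is enough to approximate $g_0=f\circ h_\nu\circ\psi$ when $\nu$ is rational and $y=\psi(x)$ has $q_j^2+p_j^2\neq0$ for all $j$, since such $g_0$ are dense. We may also assume $h_\nu(y)<1$, for otherwise $g_0(x)=0$.

Choose $c>0$ such that $\psi_*$ and $\psi_*^{-1}$ shrink no bivector by a factor less than $c$. Choose the $T_l$ as in (\ref{expand}), with $\xi=X_{h_\nu}(y)$ and $M=n/c^2$. Let $\ell_l$ and $t_l$ be the data defining $T_l$.

On the set where all $q_j^2+p_j^2\ne0$, the flow of $h_\nu$ is a free circle action, so the orbit space is a manifold. The torus of independent rotations in the $r$ planes has dimension at least two. We can therefore choose rotations $R_l$ such that $y$ and the points $y_l=R_ly$ lie on distinct circles. Since $\ell_l(\xi)=0$, there is a circle-invariant function $\tilde\ell_l$ near the circle of $y_l$ which vanishes on that circle and has differential $\ell_l\circ R_l^{-1}$ at $y_l$.

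Multiply the functions $t_l\tilde\ell_l^{\,2}/2$ by invariant cutoffs equal to one near these circles. Take the supports disjoint, contained in $\{h_\nu<1\}$, and away from the circle of $y$. The time-one map $\Psi$ of the sum preserves $h_\nu$, is the identity near $y$, and satisfies
\[
\Psi(y_l)=y_l,\qquad \Psi_*|_{y_l}=R_lT_lR_l^{-1}.
\]
Now put $g=f\circ h_{\nu'}\circ\Psi^{-1}\circ\psi$, where $\nu'$ has rationally independent components. As $\nu'\to\nu$ we have $g\to g_0$ in $\mathcal A$. We claim that $g$ satisfies (\ref{grow}) for $\nu'$ near $\nu$.

The flow of $g$ is conjugate, by $\psi^{-1}\Psi$, to the flow of $f\circ h_{\nu'}$. The derivative of the latter at $y$ is
\[
R(t)\circ\bigl(1+tf''X_{h_{\nu'}}\otimes dh_{\nu'}\bigr).
\]
Here $f'\neq0$ and $f''$ are evaluated at $h_{\nu'}(y)$, and $R(t)$ is the rotation through the angles $tf'\nu'$. By (\ref{shear}), the second factor acts on $b'=\psi_*b$ affinely in $t$. If it moves $b'$, the image is unbounded and (\ref{grow}) holds. Otherwise $b'$ is only rotated. The $R(t)$ are dense in the torus, so $\psi_*^{-1}R_lT_lb'$ is a limit point of $(\Phi_g^t)_*b$ for every $l$. For some $l$ its norm exceeds $c\cdot M\cdot c=n$. This proves the claim.

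\emph{Step 4: filling $\Sigma$.} By Baire's theorem, some $g$ belongs to $O(x,n)$ for all rational points $x$ and all $n$. The open set $\Omega=\{g>0\}$ is nonempty, bounded and invariant. At each of its rational points, every nonzero traceless bivector has unbounded images under the flow. Hence every bounded, continuous, traceless, invariant bivector field on $\Omega$ vanishes. A dilation only changes the unit of time, so a copy of $(\Omega,g)$ fits into any open subset of $\Sigma$ by Darboux's theorem.

Let $V_1,V_2,\dots$ be a base of open sets of $\Sigma$. Successively place a copy $(\Omega_n,g_n)$ in $V_n\setminus\bigcup_{i<n}\overline{\Omega_i}$, skipping $n$ when this set is empty. The $\Omega_n$ are disjoint and relatively compact, and their union is dense. If the numbers $c_n>0$ decrease fast enough, $G=\sum c_ng_n$ is smooth. It equals $c_ng_n$ on $\Omega_n$. A traceless invariant $B$ therefore vanishes on each $\Omega_n$, and hence everywhere. $\square$

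\medskip
Next we look for explicit generators. Let $m=3$ or $4$, and consider on $\R^{2r}$
\[
h=\sum_{j=1}^r\Bigl(\frac{p_j^2}{2}+\frac{q_j^m}{m}\Bigr),\qquad
E=\sum_{j=1}^r\Bigl(2q_j\frac{\partial}{\partial q_j}+mp_j\frac{\partial}{\partial p_j}\Bigr).
\]
The \emph{weight} of a tensor is its eigenvalue under $L_E$. Thus $q_j$, $p_j$, $h$ and $\omega$ have weights $2$, $m$, $2m$ and $m+2$. If $F$ has weight $w$, then $L_{X_F}$ raises weights by $w-m-2$. The homogeneous parts of a traceless bivector are traceless. A \emph{one-site} term is a polynomial in a single pair $(q_j,p_j)$.

Let $\Gamma$ be a connected graph with vertices $1,\dots,r$. Choose $\alpha,\beta$ among the functions $q,p,q^{m-1}$, and let $w$ be the sum of their weights. Put
\begin{equation}\label{F}
F=\sum_{(j,l)\in\Gamma}c_{jl}\,\alpha(q_j,p_j)\,\beta(q_l,p_l)+\text{one-site terms},
\end{equation}
where each edge occurs once and all $c_{jl}\neq0$.

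\medskip\noindent
\textbf{Lemma 2.} \emph{Assume $w\ne2m$, and let $\kappa$ be a sum of one-site terms. If $B$ and $B_1$ are polynomial bivectors, $B$ is traceless, and}
\begin{equation}\label{pert}
L_{X_h}B=0,\qquad L_{X_h}B_1+L_{X_F}B=\kappa B,
\end{equation}
\emph{then $B=0$.}

\medskip\noindent
\emph{Proof.} We apply Poincar\'e's method of resonant tori \cite{poin} to bivectors. Here $D$ is the canonical bracket.

\emph{Step 1: angle variables.} We need a $2\pi$-periodic solution of $Q''=-Q^{m-1}$ with energy $\mathcal E=Q'^2/2+Q^m/m\ne0$, all of whose odd Fourier coefficients $Q_n$ are nonzero.

For $m=4$, take $Q=\gamma\,\mathrm{cn}(\gamma\vartheta,1/\sqrt2)$, where $\gamma$ is $2/\pi$ times the quarter period. The Fourier series of cn contains every odd harmonic \cite[\S22.11]{dlmf}.

For $m=3$, take the complex solution $Q=-6\wp(\vartheta+\tau/2)$, where $\wp$ has periods $2\pi$ and $\tau=2\pi e^{i\pi/3}$. Then $g_2=0$ and $\mathcal E=-18g_3\ne0$. Integrate $Qe^{-in\vartheta}$ around the parallelogram with vertices $\pm\pi$ and $\pm\pi+\tau$. The result is $2\pi(1-e^{-in\tau})Q_n$. The only pole inside is $\tau/2$, with residue $6in\,e^{-in\tau/2}$. So $Q_n\ne0$ for $n\ne0$.

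In both cases $Q'$ and $Q^{m-1}=-Q''$ also contain every odd harmonic. Put
\[
q_j=e^{2s_j}Q(\vartheta_j),\qquad p_j=e^{ms_j}Q'(\vartheta_j).
\]
Then $dq_j\wedge dp_j=\rho_j\,d\vartheta_j\wedge ds_j$ with $\rho_j=2m\mathcal E e^{(m+2)s_j}$, and
\[
X_h=\sum\nu_j\partial_{\vartheta_j},\quad \nu_j=e^{(m-2)s_j},\qquad
X_{s_j}=\rho_j^{-1}\partial_{\vartheta_j},\qquad E=\sum\partial_{s_j}.
\]
The substitution is locally biholomorphic. Polynomial tensors thus become analytic complex-valued tensors for real $(s,\vartheta)$, and it is enough to prove $B=0$ there.

\emph{Step 2: the first equation.} On the harmonic $e^{ik\cdot\vartheta}$, the operator $L_{X_h}$ acts as $ik\cdot\nu+\mathcal N$. The linear map $\mathcal N$ comes from $[X_h,\partial_{s_j}]=-(m-2)\nu_j\partial_{\vartheta_j}$, and is nilpotent. So $L_{X_h}$ is invertible on this harmonic wherever $k\cdot\nu\ne0$. For $k\neq0$ that is a dense set, and hence $B$ does not depend on $\vartheta$. Evaluating $L_{X_h}B=0$ on the pairs $(\vartheta_j,s_l)$ and $(\vartheta_j,\vartheta_l)$ gives, as in \cite{bog},
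\[
B(s_j,s_l)=0,\qquad B(\vartheta_j,s_l)=\nu_jM_{jl},\qquad M_{jl}=M_{lj}.
\]
We write $C_{jl}=B(\vartheta_j,\vartheta_l)$, and use $C$ also for the bivector with only these components.

\emph{Step 3: the second equation.} Fix an edge $(j,l)$ and positive odd integers $n,n'$. Let $k=n\e_j-n'\e_l$, where the $\e_j$ are the unit vectors. The $k$-th harmonic of $\kappa B$ is zero. The $k$-th harmonic $F_k$ of $F$ comes from this edge alone. It vanishes nowhere and satisfies $EF_k=wF_k$.

The resonance $k\cdot\nu=0$ is the hyperplane
\[
u\equiv s_j-s_l-\frac{\log(n'/n)}{m-2}=0 .
\]
Away from it put $\chi=F_k/(ik\cdot\nu)$. Then $[X_h,X_\chi]=X_{F_k}$, and so $L_{X_h}L_{X_\chi}B=L_{X_{F_k}}B$. By the invertibility in Step 2, the $k$-th harmonic of $B_1$ equals $-L_{X_\chi}B$. \emph{Therefore $L_{X_\chi}B$ has no pole at $u=0$.}

Write $\chi=g/u$. Then $g$ is regular and nowhere zero, and $Eg=(w-m+2)g$. Applying (\ref{Lie}) to $X_\chi=u^{-1}X_g-gu^{-2}X_u$ gives
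\begin{equation}\label{poles}
L_{X_\chi}B=\frac{L_{X_g}B}{u}
-\frac{X_g\wedge B\,du+gL_{X_u}B+X_u\wedge B\,dg}{u^2}
+\frac{2g\,X_u\wedge B\,du}{u^3}.
\end{equation}

\emph{Step 4: the triple pole.} By (\ref{poles}), $X_u\wedge B\,du=0$ on $u=0$. This expression does not depend on $n,n'$, and the union of the hyperplanes is dense. So it vanishes identically, and $B\,du=\mu_{jl}(s)X_u$. In components,
\[
M(\e_j-\e_l)=\mu_{jl}\,\Lambda(\e_j-\e_l),\qquad \Lambda=\mathrm{diag}\bigl(1/(\nu_a\rho_a)\bigr).
\]
For two edges $(j,l)$ and $(j,l')$ with a common vertex, the symmetry of $M$ gives
\[
\mu_{jl}\Lambda_{jj}=(\e_j-\e_{l'})\cdot M(\e_j-\e_l)=\mu_{jl'}\Lambda_{jj}.
\]
Since $\Gamma$ is connected, all the $\mu_{jl}$ equal one function $\mu(s)$. The symmetric matrix $M-\mu\Lambda$ then annihilates every difference $\e_j-\e_l$, so all its entries equal one function $\sigma(s)$. Thus
\[
B=\mu D+B',\qquad B'=\sigma X_h\wedge E+C .
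\]

\emph{Step 5: the double pole.} The last term of (\ref{poles}) is now absent, so the numerator of the middle term vanishes on $u=0$. The part $\mu D$ contributes nothing to this numerator, because $X_u\mu=0$. For $B'$ we use $Eu=0$, $[X_u,E]=(m+2)X_u$, and the fact that $X_hg=0$ on $u=0$. On that hyperplane,
\[
B'du=0,\qquad L_{X_u}B'=(m+2)\sigma X_h\wedge X_u,
\]
\[
B'dg=g\bigl[(w-m+2)\sigma X_h+iCk\bigr],
\]
where $Ck=\sum C_{ab}k_b\partial_{\vartheta_a}$. Hence
\[
X_u\wedge\bigl[(w-2m)\sigma X_h+iCk\bigr]=0\qquad\text{on } u=0 .
\]
There the form $k\cdot d\vartheta$ vanishes on $X_h$ and on $Ck$, while its value on $X_u$ is $n/\rho_j+n'/\rho_l\ne0$. So the square bracket vanishes. The harmonic $-k$ gives the same equation with the opposite sign of $Ck$. Since $w\neq2m$, we obtain $\sigma=0$ and $Ck=0$ on $u=0$.

On this hyperplane $k$ is parallel to $\e_j/\nu_j-\e_l/\nu_l$. By density, $\sigma=0$ and $C(\e_j/\nu_j-\e_l/\nu_l)=0$ everywhere, for every edge. These vectors span a space of dimension $r-1$, so the antisymmetric matrix $C$ is zero. Thus $B=\mu D$, and $B=0$ because it is traceless. $\square$

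\medskip
The bivector $X_h\wedge E$ is the invariant used in \cite{tsig}. The factor $w-2m$ explains why it survives for homogeneous potentials and disappears here.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\Sigma$ be analytic. Suppose that an analytic generator has the form}
\begin{equation}\label{jet}
G=\sum_{j=1}^r\Bigl(\frac{p_j^2}{2}+\frac{q_j^3}{3}\Bigr)+\sum_{j=1}^{r-1}p_jq_{j+1}^2+O\bigl(|(q,p)|^4\bigr)
\end{equation}
\emph{in analytic Darboux coordinates centered at one point of $\Sigma$. Then no nonzero traceless bivector meromorphic near that point is invariant. In particular $G$ is rigid in the analytic class, and $\{A,B\}_S=\{A,B\}_D$ for every analytic Schwinger bracket. Such a $G$ can always be chosen as a cubic polynomial in $z$.}

\medskip\noindent
\emph{Proof.} Take $m=3$. The first sum in (\ref{jet}) is $h$. The second has the form (\ref{F}) with $w=7$; call it $F$. The remainder has weight at least 8. The three Lie derivatives raise weights by 1, by 2, and by at least 3.

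Suppose that $P/R$ is a nonzero traceless invariant germ. Convergent power series have unique factorization, so we may assume that no non-unit divides both $R$ and all components of $P$. Invariance reads
\begin{equation}\label{PR}
R\,L_{X_G}P=(X_GR)\,P .
\end{equation}
Hence $X_GR=\kappa R$ for a convergent series $\kappa$, and $L_{X_G}P=\kappa P$. Since $X_G$ raises weights, $\kappa$ has no constant term. No monomial has weight one, so $\kappa=\kappa_2+\cdots$, with $\kappa_2$ linear in the $q_j$.

Let $B\ne0$ be the part of $P$ of lowest weight, and $B_1$ the part of weight higher by one. The two lowest orders of $L_{X_G}P=\kappa P$ are the equations (\ref{pert}), with $\kappa_2$ on the right. Lemma 2 gives $B=0$, a contradiction. An analytic invariant which vanishes near one point vanishes on the connected surface $\Sigma$, so $G$ is rigid.

For the last statement, extend the function $h+F$ analytically to a neighborhood of the point in phase space, and take its Taylor polynomial of degree three in $z$. $\square$

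\medskip
For polynomial constraints, rigidity is in fact the typical situation.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let the constraints be polynomial, and let $d\ge3$. Among the polynomials $G(z)$ of degree at most $d$, those which are not rigid in the rational class lie in a countable union of proper algebraic subsets. In particular, for almost every such $G$ the only rational Schwinger bracket is the Dirac bracket.}

\medskip\noindent
\emph{Proof.} We use a standard specialization argument. Let $\mathcal R_n$ be the space of restrictions to $\Sigma$ of complex polynomials of degree at most $n$. Let $\mathcal P_n$ be the space of traceless bivectors on $\Sigma$ whose components $P(z^j,z^k)$ belong to $\mathcal R_n$. Both spaces have finite dimension.

Equation (\ref{PR}) is linear in each of $G$, $R\in\mathcal R_n$ and $P\in\mathcal P_n$. It therefore defines a closed algebraic subset of
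\[
\{\text{complex $G$ of degree}\le d\}\times\mathbb P(\mathcal R_n)\times\mathbb P(\mathcal P_n).
\]
The last two factors are projective, so the projection $Z_n$ of this subset to the first factor is algebraic. Every non-rigid $G$ belongs to some $Z_n$.

A nonzero $R$ or $P$ has a nonzero germ at every point of $\Sigma$. Hence the real cubic polynomial of Theorem 2 belongs to no $Z_n$. The real points of each $Z_n$ thus form a proper algebraic subset. $\square$

\medskip
So far we have compared brackets. We now compare the operator algebras, in the framework of deformation quantization \cite{bffls}. Let the constraints and $G$ be polynomial, and let $\mathcal O$ denote the complex-valued analytic, or rational, functions on $\Sigma$.

A \emph{quantization} consists of an associative product
\[
f\star g=fg+\sum_{n\ge1}\hbar^nC_n(f,g)
\]
on $\mathcal O[[\hbar]]$, together with elements $\hat z^k=z^k+O(\hbar)$. The $C_n$ are bidifferential operators with coefficients in $\mathcal O$ which vanish on constants. No value is prescribed for any commutator.

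An \emph{operator expression} is a power series in $\hbar$ whose coefficients are noncommutative polynomials in the $\hat z^k$ and $\hat\Delta^{-1}$, where $\hat\Delta$ is a fixed ordering of $\Delta$. Choose expressions $\hat\phi_a$, $\hat G$ and $\widehat{\delta z^k}$ with classical limits $\phi_a$, $G$ and $\delta z^k$. We take the leading term of $\hat\phi_a$ to be an ordering of the polynomial $\phi_a$. Schwinger's scheme then demands
\begin{equation}\label{op}
\hat\phi_a=0,\qquad[\hat z^k,\hat G]=i\hbar\,\widehat{\delta z^k}.
\end{equation}

Dirac's scheme provides solutions. Project the flat connection of phase space onto $T\Sigma$ along the symplectic complement. This gives a symplectic connection whose coefficients are polynomial in $z$ and $\Delta^{-1}$. Fedosov's recursion \cite{fed} yields a product with coefficients of the same kind, such that $[f,g]=i\hbar\{f,g\}_D+O(\hbar^2)$. We call any product with these two properties, together with $\hat z=z$, a \emph{Dirac quantization}.

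In a Dirac quantization, every power series in $\hbar$ with coefficients polynomial in $z$ and $\Delta^{-1}$ is the value of an expression: subtract an ordering of the leading term and repeat. So the $\hbar$-corrections in $\hat\phi_a$ and $\widehat{\delta z^k}$ can be chosen to make any given Dirac quantization satisfy (\ref{op}).

\medskip\noindent
\textbf{Theorem 4.} \emph{Let $G$ be rigid in the class $\mathcal O$. Any two quantizations satisfying the same relations (\ref{op}) are related by an algebra isomorphism $1+O(\hbar)$ which maps $\hat z^k$ to $\hat z'^k$. In particular, relations (\ref{op}) which hold in a Dirac quantization have no other solution, up to such an isomorphism.}

\medskip\noindent
\emph{Proof.} Write $[f,g]=\sum_{n\geq1}\hbar^nA_n(f,g)$. Then $A_1$ is a Poisson bracket, and (\ref{op}) shows that $A_1/i$ is a Schwinger bracket. By Lemma 1, $A_1=iD$ in both quantizations.

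Suppose that the two products, and the two sets of elements $\hat z^k$, agree modulo $\hbar^n$, where $n\ge1$. Put
\[
C=C_n'-C_n,\qquad B=A_n'-A_n,\qquad \hat z'^k-\hat z^k=\hbar^nY^k+O(\hbar^{n+1}).
\]
The Leibniz rule for commutators, at order $\hbar^n$, shows that $B$ is a bivector field. The two values of any expression agree modulo $\hbar^n$, and commutators are $O(\hbar)$. Comparing the second relation in (\ref{op}) at order $\hbar^n$ therefore gives $B\,dG=0$.

For $n=1$ we already know that $B=0$. For $n\ge2$, subtracting the two Jacobi identities at order $\hbar^{n+1}$ gives
\[
\sum_{\text{cyclic in }f,g,l}\Bigl(B(\{f,g\}_D,l)+\{B(f,g),l\}_D\Bigr)=0 .
\]
With $l=G$ this is $L_{X_G}B=0$. Lemma 1(a) gives $B=0$, so $C$ is symmetric.

Subtracting the two associativity conditions at order $\hbar^n$ now shows that $fg+\epsilon C(f,g)$, with $\epsilon^2=0$, is a commutative associative product. Evaluate a polynomial $P$ at $z^k+\epsilon Y^k$ in this product, and call the result $P+\epsilon U(P)$. Then $U(z^k)=Y^k$, and
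\begin{equation}\label{U}
U(PP')=P\,U(P')+P'\,U(P)+C(P,P').
\end{equation}
By (\ref{U}), the commutator of $U$ with multiplication by any $P$ is a differential operator of order bounded independently of $P$. Hence $U$ is a differential operator in $z$, with coefficients in $\mathcal O$.

Induction on the length of a word, using (\ref{U}), shows that the two values of any ordering of $P$ differ by $\hbar^nU(P)+O(\hbar^{n+1})$. The first relation in (\ref{op}) therefore gives $U(\phi_a)=0$. Then (\ref{U}) gives $U(\phi_aP)=0$ for every $P$. The $\phi_a$ are independent on $\Sigma$, and $U$ depends only on finite jets. So $U$ is a differential operator on $\Sigma$, and (\ref{U}) holds for all functions in $\mathcal O$.

It follows that $1+\hbar^nU$ carries the first quantization to one which agrees with the second modulo $\hbar^{n+1}$, and which still satisfies (\ref{op}). We repeat the argument. The composition of these maps converges as a formal series and is the required isomorphism. $\square$

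\section{First-class constraint system}

Suppose first that gauge conditions are given, and that together with the first-class constraints they form a second-class set. Then Theorems 1--4 apply to the gauge-fixed surface, under their respective regularity assumptions.

For Theorem 1 no gauge conditions are needed. Let $\Sigma_1$ be the first-class surface. Assume that its space $\Sigma$ of gauge orbits is a connected manifold, and that the projection is a submersion. The restriction $\omega_1$ of the symplectic form to $\Sigma_1$ has the gauge directions as its kernel, and descends to a symplectic form on $\Sigma$.

A variation tangent to $\Sigma_1$ with $L_X\theta=dK$ satisfies $i_X\omega_1=dG$, so its generator is gauge invariant. Conversely, any function $G$ on $\Sigma$ gives such a variation: lift $X_G$ to $\Sigma_1$ and put $K=\theta(X)-G$. The proof of Theorem 1 uses only Darboux charts, so it applies to $\Sigma$. Thus one variation determines the bracket of all gauge-invariant functions, even when no global gauge fixing exists.

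\section{Examples}

\noindent(1) Relativistic free particle
\medskip

In the gauge $x^0=t$, the positive-energy surface has Darboux coordinates $(x^j,p_j)$, $j=1,2,3$, and $p_0=\sqrt{\vec p^{\,2}+m^2}$ is analytic on it. In \cite{ogawa} the brackets are found from a family of variations with seven parameters. By Theorem 2, the single generator (\ref{jet}), with $q_j=x^j$, $r=3$ and no remainder, already forces
\[
\{x^j,p_l\}_S=\delta^j_l,\qquad\{x^j,x^l\}_S=\{p_j,p_l\}_S=0,\qquad\{x^j,p_0\}_S=p_j/p_0
\]
among analytic brackets.

\bigskip\noindent(2) Lattice $\varphi^4$ theory
\medskip

Here the time evolution itself can serve as the variation. Let
\[
H=\sum_{j=1}^r\Bigl(\frac{p_j^2}{2}+\frac{q_j^4}{4}\Bigr)+\frac12\sum_{j,l}J_{jl}q_jq_l ,
\]
where $J$ is a real symmetric matrix whose nonzero off-diagonal entries form a connected graph. This includes every finite connected lattice with any mass. Any positive quartic coupling can be reduced to this one by a common rescaling of $q$ and $p$.

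\medskip\noindent
\textbf{Theorem 5.} \emph{For every such $J$ and every $r\geq2$, the Hamiltonian $H$ is rigid in the rational class.}

\medskip\noindent
\emph{Proof.} Take $m=4$. Then $H=h+F$, where $F$ has the form (\ref{F}) with $w=4$. The operators $L_{X_h}$ and $L_{X_F}$ change weights by $2$ and $-2$.

Let $P/R$ be a nonzero traceless invariant in lowest terms. As in Theorem 2, $X_HR=\kappa R$, where now $\kappa$ is a polynomial. Its weight is at most 2, so it depends only on $q$. Following \cite{mp}, put $\bar R(q,p)=R(q,-p)$. Then $X_H\bar R=-\kappa\bar R$, so $R\bar R$ is conserved, and $\bar RP$ is a nonzero traceless polynomial invariant.

Let $B$ be its part of highest weight, and $B_1$ its part of weight lower by 4. These satisfy (\ref{pert}) with zero right-hand side. Lemma 2 gives $B=0$, a contradiction. $\square$

\medskip
By Lemma 1(c), the equations of motion have no second Hamiltonian description with a rational bracket, apart from a constant rescaling. This holds whatever Hamiltonian function is allowed.

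The Moyal product satisfies the Heisenberg equations
\[
[\hat q_j,\hat H]=i\hbar\hat p_j,\qquad
[\hat p_j,\hat H]=-i\hbar\Bigl(\hat q_j^3+\sum_lJ_{jl}\hat q_l\Bigr)
\]
without corrections. By Theorem 4, every quantization with rational coefficients which satisfies them has
\[
[\hat q_j,\hat p_l]=i\hbar\delta_{jl},\qquad[\hat q_j,\hat q_l]=[\hat p_j,\hat p_l]=0
\]
to all orders in $\hbar$. Within this class, Wigner's question has a positive answer for the model.

\bigskip\noindent(3) Harmonic oscillators
\medskip

Take no constraints, and let $G=\sum\nu_jI_j$, with $I_j=(q_j^2+p_j^2)/2$ and $\nu_j>0$. The vector fields $X_G$ and $X_{I_1}$ commute, preserve $D$, and annihilate $G$. Hence
\[
S=D+X_G\wedge X_{I_1}
\]
is a polynomial Schwinger bracket different from $D$. Up to a constant, every polynomial of degree two with positive definite Hessian has this form in suitable affine canonical coordinates. These polynomials form an open set. So the bound $d\ge3$ in Theorem 3 cannot be lowered.

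\section{Discussion}

The approaches of \cite{das} and \cite{ogawa} solve for the brackets by linear algebra at each point, and the number of variations they need grows with the dimension. The Jacobi identity adds the information that the bracket is transported by the flow of the variation. For a rigid generator this information is complete. One variation is the smallest possible number, since with none every constant multiple of $D$ is a solution.

Compared with the uniqueness results of \cite{henn,koz}, we do not assume that the coordinates commute, that the unknown bracket is nondegenerate, or that there are two degrees of freedom. Rigidity is also more than non-integrability, as the homogeneous potentials of \cite{tsig} show.

The results have the following limits. The generators of Theorems 1 and 2 are in general not symmetries of a prescribed Hamiltonian; time evolution is covered when the Hamiltonian is itself rigid, as in Theorems 3 and 5. Those two theorems concern rational brackets and do not exclude other smooth ones. Theorem 4 is a statement about formal series in $\hbar$, and does not classify representations on Hilbert space. Finally, only finitely many bosonic degrees of freedom have been treated.

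\end{document}
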